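\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
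\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Si}{\Sigma}
\renewcommand{\k}{\mathbf{k}}

\numberwithin{equation}{section}
\title{Algebras of $\psi$-bundles and singularities of the stack of reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stack of all reduced connected curves of arithmetic genus $g$ is normal and Cohen-Macaulay if and only if $g\le 2$. In particular, every curve singularity of genus at most $2$, with any number of branches, has a normal Cohen-Macaulay versal base. The proof rests on a structure theorem for a relative version of the algebra of $\psi$-bundles on $\ov{M}_{0,n}$. In any genus, this theorem also shows that attaching transversal lines to a Gorenstein singularity changes the versal base by a flat morphism with reduced Cohen-Macaulay fibers.
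\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\k$ is an algebraically closed field of any characteristic, and curve singularities are reduced.

Let $\UU_g$ be the stack of all reduced connected projective curves of arithmetic genus $g$. It is algebraic and locally of finite type \cite[App.\ B]{Smyth}. Formally near a curve $C$, and up to a smooth factor, it is the product of the miniversal bases of the singular points of $C$. The {\it genus} of a singularity with $b$ branches is $\delta-b+1$, and the singularities occurring in $\UU_g$ are those of genus $\le g$. A bound on the genus does not bound the number of branches, and already in genus $0$ the deformations are obstructed.

Polishchuk and Rains \cite{PR} identified the miniversal base of the genus $0$ singularity with $n$ branches with the spectrum of the algebra
$$A_n=\bigoplus_{a_1,\ldots,a_n\ge 0}H^0(\ov{M}_{0,n},L_1^{a_1}\ot\ldots\ot L_n^{a_n}),$$
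where $L_i$ are the cotangent line bundles, and deduced that it is normal and Cohen-Macaulay (CM). We study a relative version of $A_n$. To a family of affine curves we attach a $\Z^n$-graded algebra $B_n$, which classifies the ways of adding $n$ marked points, with tangent vectors, on possibly new rational components. For the affine line it is a polynomial ring in one variable over $A_{n+1}$.

For a singularity $X$, let $X\vee L^n$ be the transversal union of $X$ with $n$ lines. Its complete local ring is $\hat{\OO}_X[[f_1,\ldots,f_n]]/(\mm_Xf_i,\ f_if_j \ (i\neq j))$.

\bigskip

\noindent
{\bf Theorem A}. {\it Let $X$ be a Gorenstein curve singularity of any genus, with miniversal ring $R$. Then $X\vee L^n$ has a versal deformation over a finitely generated $\Z^n$-graded $R$-algebra $B_n$, defined by the relations \eqref{rel1}--\eqref{rel4} below. The algebra $B_n$ is flat over $R$, with geometrically reduced CM fibers of dimension $2n$.

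In particular, the miniversal base of $X\vee L^n$ is CM (resp., reduced) if and only if $R$ is. It is normal if $R$ is normal and $X$ is smoothable.}

\bigskip

Our main result determines the exact range of genera in which the conclusion of \cite{PR} holds.

\bigskip

\noindent
{\bf Theorem B}. {\it The miniversal base of every curve singularity of genus $\le 2$ is normal and CM. The stack $\UU_g$ is normal and CM for $g\le 2$, and it is neither normal nor CM for $g\ge 3$.}

\bigskip

The case $g=0$ is \cite[Thm.\ B]{PR}, which we use in the proof. The Gorenstein singularities of genus $1$ are the elliptic $m$-fold points. Their versal bases are normal and Gorenstein by Lekili and Polishchuk \cite{LP}; see also Stevens \cite{Stevens}. Moduli spaces containing non-Gorenstein curves of positive genus were constructed by Polishchuk \cite{P-ns}, and were studied in \cite{P-g1} for genus $1$ and in \cite{JP} for genus $2$ with two marked points. To our knowledge, normality and the CM property were open for non-Gorenstein singularities of genus $1$ and $2$ with arbitrarily many branches. The failure for $g\ge 3$ comes from the classical dimension count for non-smoothable curves \cite{Mumford}, \cite{Pinkham}. We include it to show that the bound is sharp.

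The key step is to compute the associated graded algebra of $B_n$ for a filtration by the order of poles (Proposition \ref{pbw-prop}). It is a direct sum over the partitions of $\{1,\ldots,n\}$, as in Terao's decomposition of the algebra generated by reciprocals of linear forms \cite{Terao}. Each summand is a Segre product of symmetric algebras of the dualizing module with certain universal modules, and the latter are controlled by \cite{PR}. This gives Theorem A. For Theorem B we degenerate any curve of genus $2$ to the transversal union of two cusps and $n$ lines. The union of two cusps is not Gorenstein, and we treat it as a quartic cover of the line, using pencils of conics. Consequences for modular compactifications of $M_{1,n}$ and $M_{2,n}$ and for Hilbert schemes are given in Sec.\ \ref{related-sec}.

\section{Adding marked points to a curve}\label{adding-sec}

Let $A$ be the coordinate ring of a flat family of affine curves over a noetherian $\k$-algebra $R$. We call the family {\it versal} at a $\k$-point of $\Spec(R)$ if the following holds. For every surjection $T'\to T$ of local Artin $\k$-algebras with residue field $\k$, and every map $R\to T$ centered at this point, each flat lifting of $A_T$ to $T'$ is isomorphic, as a lifting, to the one given by some lift $R\to T'$. If the fiber is reduced, the completion of $R$ at such a point is a power series ring over the completed tensor product of the miniversal rings of the singularities of the fiber.

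In this section and the next one, $A$ is an $R[x]$-algebra which is free of finite rank, and whose discriminant $\Delta\in R[x]$ is nonzero on every fiber over $R$. We fix a basis of $A$ and denote by $E$ its $R$-span. We set
$$\om=\Hom_{R[x]}(A,R[x]),\qquad \Si=\Sym_A(\om)=\bigoplus_{j\ge 0}\Si^j.$$
A $T$-point of $\Spec(\Si)$ is a pair $(q,u)$, where $q:A_T\to T$ is a homomorphism and $u\in A_T/(x-q(x))\simeq E_T$ satisfies $au=q(a)u$ for all $a\in A$.

The next definition is a relative form of the description of genus $0$ curves in \cite[Sec.\ 2]{PR}. For $n=1$ it is a variant of Knudsen's stabilization \cite{Knudsen}.

\begin{definition}
Let $T$ be an $R$-algebra. An {\it $n$-pointed extension} of $A_T$ is a commutative $A_T$-algebra $A'$ with elements $f_1,\ldots,f_n$, given modulo $A_T$, such that $A'$ is the direct sum of $A_T$ and of the free $T$-module with basis $(f_i^m)_{1\le i\le n,\, m\ge 1}$, and such that
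\begin{equation}\label{ext-eq}
af_i=q_i(a)f_i+\partial_i(a)\quad (a\in A_T),\qquad f_if_j=\al_{ij}f_j+\al_{ji}f_i+c_{ij}\quad (i\neq j)
\end{equation}
for some $q_i(a),\al_{ij}\in T$ and $\partial_i(a),c_{ij}\in A_T$.
\end{definition}

Each $q_i$ is a ring homomorphism. Put $x_i=q_i(x)$. There is a unique choice of $f_i$ in its class for which $u_i:=(x-x_i)f_i$ lies in $E_T$, and we always make this choice. Then \eqref{ext-eq} gives
\begin{align}
(a-q_i(a))u_i&=(x-x_i)\partial_i(a),\label{rel1}\\
u_iu_j-\al_{ij}(x-x_i)u_j-\al_{ji}(x-x_j)u_i&=(x-x_i)(x-x_j)c_{ij}.\label{rel2}
\end{align}
We read these as divisibility conditions, which also determine $\partial_i(a)$ and $c_{ij}$. The first says that $(q_i,u_i)$ is a point of $\Spec(\Si)$. Comparing the coefficients of $f_j$ in $a(f_if_j)=(af_i)f_j$, and those of $f_k$ in $f_i(f_jf_k)=(f_if_j)f_k$, we get for distinct $i,j,k$
\begin{align}
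(q_j(a)-q_i(a))\al_{ij}&=q_j(\partial_i(a)),\label{rel3}\\
\al_{ik}\al_{jk}-\al_{ij}\al_{jk}-\al_{ji}\al_{ik}&=q_k(c_{ij}).\label{rel4}
\end{align}
Tensor powers of $A$ and $\Si$ are always taken over $R$.

\begin{lemma}\label{rep-lem}
The functor of $n$-pointed extensions is represented by a quotient $B_n$ of $\Si^{\ot n}[\al_{ij}]$, whose formation commutes with base change in $R$. It is $\Z^n$-graded, with $\al_{ij}$ and the $i$th copy of $\om$ in degree $e_i$.
\end{lemma}

\begin{proof}
Given $(q_i,u_i,\al_{ij})$ satisfying \eqref{rel1} and \eqref{rel2}, consider the $A_T$-algebra with generators $f_i$ and relations \eqref{ext-eq}. It is a quotient of the free $T$-module $A_T\oplus\bigoplus Tf_i^m$. It is an extension exactly when all coordinates of all elements of the kernel vanish, and the ideal generated by these coordinates commutes with base change. The grading comes from rescaling the $f_i$.
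\end{proof}

Filter an extension $A'$ by the degree in the $f_i$, and let $U'$ be the $\Proj$ of the Rees algebra. It is flat over $T$ and projective over $A_T$. In positive degrees $\gr A'$ is $\bigoplus_i f_iT[f_i]$, so the complement of $\Spec(A')$ in $U'$ is a Cartier divisor consisting of $n$ disjoint sections $p_i$. Hence $U'$ is smooth along $p_i$, with the parameter $s_i=1/f_i$. The elements of $A_T$, and the $f_j$ with $j\neq i$, are regular at $p_i$. Taking polar parts gives an exact sequence
\begin{equation}\label{polar-seq}
0\to A_T\to A'\to \bigoplus_{i=1}^n T((s_i))/T[[s_i]]\to 0.
\end{equation}

\begin{lemma}\label{versal-lem}
If $A$ is versal at a point $y$, then the universal extension is versal at every $\k$-point of $\Spec(B_n)$ over $y$. For each singularity $X$ of the fiber over $y$, the singularity $X\vee L^n$ occurs at one of these points.
\end{lemma}

\begin{proof}
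Let $T'\to T$ be as above, let $A'$ be an extension over $T$, and let $A''$ be a flat lifting of the algebra $A'$ to $T'$. The maps $\Spec T((s_i))\to\Spec(A')$ land in the smooth locus, so they lift to maps $A''\to T'((s_i))$. The resulting map $A''\to\bigoplus T'((s_i))/T'[[s_i]]$ of flat $T'$-modules is surjective by \eqref{polar-seq}. Hence its kernel is a subalgebra which is a flat lifting of $A_T$. By versality it comes from a lift $R\to T'$. Lifting $f_i$ to an element with the polar part $s_i^{-1}$ makes $A''$ an extension, which gives the required lift $B_n\to T'$.

For the last assertion take all $q_i$ equal to the singular point, and $u_i=0$, $\al_{ij}=0$.
\end{proof}

\begin{lemma}\label{smooth-lem}
If $R=\k$ and $\Spec(A)$ is smooth, then $B_n$ is normal.
\end{lemma}

\begin{proof}
Let $A'$ be an extension over $\k$. A nilpotent element has no poles, so $A'$ is reduced by \eqref{polar-seq}. Since $H^0(U',\OO)=A$, the map $U'\to\Spec(A)$ has connected fibers. As $A$ is normal, the seminormalization of $U'$ also has $A$ as its ring of functions. Any element of the seminormalization of $A'$ differs from such a function by an element of $A'$, again by \eqref{polar-seq}. Thus $A'$ is seminormal, i.e., its singularities have genus $0$. Their miniversal bases are normal by \cite[Thm.\ B]{PR}. Since a smooth affine curve is rigid, Lemma \ref{versal-lem} applies at every closed point of $\Spec(B_n)$.
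\end{proof}

\section{The algebra of polar parts}\label{polar-sec}

For a nonempty finite set $I$, let $G_I$ be the commutative $\k$-algebra with generators $t_i$ and $\al_{ij}$, for $i\neq j$ in $I$, and relations
\begin{equation}\label{G-eq}
\al_{ij}t_j+\al_{ji}t_i=0,\qquad \al_{ik}\al_{jk}=\al_{ij}\al_{jk}+\al_{ji}\al_{ik}.
\end{equation}
It is $\Z^I$-graded, with $\deg t_i=\deg \al_{ij}=e_i$. It is also graded by the {\it weight}, which is $1$ on $t_i$ and $0$ on $\al_{ij}$, and which we write as an upper index. There is a homomorphism
$$\iota:G_I\to \k(z_i)[t_i],\qquad t_i\mapsto t_i,\quad \al_{ij}\mapsto \frac{t_i}{z_j-z_i}.$$

The algebra $D_I=G_I^0$ is the ring of functions on the universal affine curve over $\Spec(A_{|I|})$, by \cite[Lem.\ 2.2, Thm.\ A]{PR}. By \cite[Prop.\ 5.3]{PR}, it is a CM domain of dimension $2|I|-2$ (for $|I|\le 2$ this is clear). The image $\iota(D_I)$ has the same dimension, so $\iota$ is injective on $D_I$.

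To a monomial we attach the directed graph on $I$ with an arrow $i\to j$ for each factor $\al_{ij}$. The relations \eqref{G-eq} preserve the partition of $I$ into the connected components of the underlying undirected graph. So $G_I$ is a direct sum over partitions. We denote by $P_I$ the span of the connected monomials. It is an ideal in $G_I$.

Call a graded module $M$ {\it negatively CM of dimension $d$} at a homogeneous maximal ideal $\mm$ if $H^i_\mm(M)=0$ for $i\neq d$ and $H^d_\mm(M)$ is concentrated in negative weights. If there are several weight gradings, we require this for each of them.

\begin{prop}\label{G-prop}
The map $\iota$ is injective, and $P_I$ is negatively CM of dimension $2|I|-1$ at the origin.
\end{prop}

\begin{proof}
Fix a vertex $1\in I$. The {\it range} of a monomial is the set of vertices that can be reached from $1$ along directed paths, including $1$ itself. For $1\in S\sub I$, let $K_S\sub D_S$ be the ideal spanned by the monomials with range $S$. We argue by induction on $n=|I|$, proving at the same time that $K_I$ is CM of dimension $2n-2$. For $n=1$ we have $P_I=\k[t_1]$ and $K_I=\k$.

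\smallskip
\noindent
{\it Step 1.} For $J\subsetneq I$, let $G_J^+$, $D_J^+$, $P_J^+$ be the parts of $G_{J\sqcup *}$, $D_{J\sqcup *}$, $P_{J\sqcup *}$ of degree $0$ at the additional vertex $*$. For $J=\emptyset$ all three are $\k$.

Let $J\neq\emptyset$. By \eqref{G-eq}, $G_J^+$ is spanned over $G_J$ by $1$ and the powers $\al_{j*}^m$. The induction assumption and partial fractions in $z_*$ show that these form a basis, and that $\iota$ is injective on $G_J^+$. Put $y=\sum_j\al_{j*}$. Then $y^{m-1}\al_{j*}-\al_{j*}^m$ is a $G_J$-linear combination of lower positive powers. Hence $D_J^+$ is free of finite rank over $D_J[y]$, and
$$P_J^+=\bigoplus_{j\in J,\, m\ge 1}P_J\,\al_{j*}^m\simeq P_J[y]^{\oplus J}.$$
So $D_J^+$ is CM of dimension $2|J|-1$, and $P_J^+$ is negatively CM of dimension $2|J|$.

\smallskip
\noindent
{\it Step 2.} For $1\in S\sub I$ there is a homomorphism
$$r_S:G_I/(t_1)\to D_S\ot G^+_{I\setminus S}$$
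given by $t_i\mapsto 0$, $\al_{ik}\mapsto 0$, $\al_{ki}\mapsto\al_{k*}$ for $i\in S$, $k\notin S$, and fixing the other generators. It kills the monomials whose range is not contained in $S$. Identifying $*$ with $1$ gives a map $\mu_S:K_S\ot G^+_{I\setminus S}\to G_I/(t_1)$, and $r_S\mu_S$ is the inclusion.

Let $M$ be a monomial with range $S$. If $t_j$ divides $M$ for some $j\in S$, then $M\in (t_1)$, as one sees by applying $\al_{ij}t_j=-\al_{ji}t_i$ along a directed path from $1$ to $j$. Otherwise, suppose that $M$ has a factor $\al_{kj}$ with $k\notin S$ and $j\in S\setminus\{1\}$. Let $i\to j$ be the last arrow of a shortest directed path from $1$ to $j$. In the identity
$$\al_{ij}\al_{kj}=\al_{ij}\al_{ki}+\al_{ik}\al_{kj}$$
the second term on the right gives a monomial whose range contains $S\cup\{k\}$. The first term moves the head of the arrow from $k$ closer to $1$. Repeating this, we find that $M$ lies in the image of $\mu_S$ modulo monomials with a larger range.

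Let $J_m\sub G_I/(t_1)$ be the ideal spanned by the monomials whose range has at least $m$ elements. We have shown that the maps $r_S$ induce isomorphisms of modules
\begin{equation}\label{range-eq}
J_m/J_{m+1}\simeq\bigoplus_{1\in S,\ |S|=m}K_S\ot G^+_{I\setminus S}.
\end{equation}
They preserve the weight, and they take the connected part onto $\bigoplus K_S\ot P^+_{I\setminus S}$.

\smallskip
\noindent
{\it Step 3.} The map $(\iota\ot\iota)r_S$ is obtained from $\iota$ by substituting $z_i\mapsto z_*+\epsilon z_i$, $t_i\mapsto\epsilon t_i$ for $i\in S$, and setting $\epsilon=0$. Since $\iota$ is injective on $D_S$ and on $G^+_{I\setminus S}$, all the maps $r_S$ vanish on $\ker(\iota)$. By \eqref{range-eq}, $\ker(\iota)\sub (t_1)$. Thus $\ker(\iota)=t_1\ker(\iota)$, and so $\ker(\iota)=0$.

The weight $0$ part of \eqref{range-eq} shows that $D_I/K_I$ is filtered by the modules $K_S\ot D^+_{I\setminus S}$ with $S\neq I$. They are CM of dimension $2n-3$. Since $D_I$ is CM of dimension $2n-2$, so is $K_I$.

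Finally, $P_I/t_1P_I$ is filtered by the modules $K_S\ot P^+_{I\setminus S}$. They are CM of dimension $2n-2$, with the top local cohomology in weights $\le 0$. As $t_1$ is a nonzerodivisor, $P_I$ is CM of dimension $2n-1$, and $t_1$ is injective on the part of $H^{2n-1}_\mm(P_I)$ of weight $\ge 0$. Since $t_1$ acts locally nilpotently, this part is zero.
\end{proof}

We write $M\# N=\bigoplus_j M^j\ot_\k N^j$ for the Segre product. The next lemma is a version of the K\"unneth formula of Goto and Watanabe \cite{GW}.

\begin{lemma}\label{segre-lem}
Let $M$ and $N$ be finitely generated, nonnegatively graded modules over finitely generated $\k$-algebras which are generated in weights $0$ and $1$. Assume that they are negatively CM of dimensions $d$ and $d'$ at $\mm$ and $\nn$. Then the local cohomology of $M\# N$ at the corresponding maximal ideal is $H^d_\mm(M)\# H^{d'}_\nn(N)$, placed in degree $d+d'-1$.
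\end{lemma}

\begin{proof}
The module $M\# N$ is the degree $0$ part of $M\ot N$ for the difference of the two weights. Let $\mm_0$, $\nn_0$ be the weight $0$ parts of $\mm$, $\nn$. The maximal ideal of the Segre product generates an ideal with the radical $(\mm+\nn_0)\cap(\mm_0+\nn)$. By assumption, $H^*_\mm(M)\ot H^*_{\nn_0}(N)$ and $H^*_{\mm_0}(M)\ot H^*_\nn(N)$ vanish in degree $0$. Now apply the Mayer-Vietoris sequence.
\end{proof}

We return to $B_n$. Let $F_mB_n$ be the span over $\Si^{\ot n}$ of the monomials of degree $\le m$ in the $\al_{ij}$. For $a\in A$ and $\eta\in\om$, write $a_i$ and $\eta_i$ for their copies in the $i$th factor. In $\gr B_n$ we have
\begin{equation}\label{lead-eq}
(a_i-a_j)\al_{ij}=0,\qquad \al_{ij}\eta_j+\al_{ji}\eta_i=0,\qquad \al_{ik}\al_{jk}=\al_{ij}\al_{jk}+\al_{ji}\al_{ik}.
\end{equation}
Indeed, the coordinates of $\partial_i(a)$ lie in $F_0$ and those of $c_{ij}$ lie in $F_1$, so the first and the last relations follow from \eqref{rel3} and \eqref{rel4}. For the middle one, apply $\eta$ to \eqref{rel2} and take the coefficient of $x$ in the remainder modulo $(x-x_i)(x-x_j)$.

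Let $W_r$ be the ring obtained from $A^{\ot r}$ by inverting all $\Delta(x_i)$ and all $x_i-x_j$. The trace generates $\om$ over $A[\Delta^{-1}]$, so the corresponding localization of $\Si^{\ot r}$ is a polynomial ring $W_r[t_1,\ldots,t_r]$. Here $u_i$ is $t_i$ times the idempotent of $q_i$. Over $W_r[t_i^{\pm1}]$, the functions on the complement of the disjoint sections $q_i$ form an extension, with $f_i=u_i/(x-x_i)$. We get a homomorphism
\begin{equation}\label{generic-eq}
B_r\to W_r[t_1^{\pm 1},\ldots,t_r^{\pm 1}],\qquad \al_{ij}\mapsto \frac{q_j(u_i)}{x_j-x_i}.
\end{equation}

Fix an element $\rho\in\Si^2\ot\Si^2$, possibly zero, such that its copy $\rho_{ij}$ in the factors $i,j$ vanishes in $B_r$ for all $r$ and all $i\neq j$. Set
$$\VV_r=\Si^{\ot r}/(\rho_{ij}\ |\ i\neq j)=\bigoplus_{\bj\in\Z_{\ge 0}^r}\VV_r^{\bj}.$$
We will use two conditions, each imposed for all $r\ge 1$:

\smallskip
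\noindent
(a) the map $\VV_r\to W_r[t_1,\ldots,t_r]$ is injective;

\noindent
(b) $R$ is finitely generated over $\k$, and $\VV_r$ is negatively CM of dimension $\dim R+2r$ at every homogeneous maximal ideal.

\begin{prop}\label{pbw-prop}
(i) If (a) holds, then there is an isomorphism of $R$-modules
$$\gr B_n\simeq\bigoplus_\Pi N_\Pi,\qquad N_\Pi=\bigoplus_{\bj}\VV_r^{\bj}\ot_\k P_{S_1}^{j_1}\ot_\k\ldots\ot_\k P_{S_r}^{j_r},$$
where $\Pi=\{S_1,\ldots,S_r\}$ runs over the partitions of $\{1,\ldots,n\}$. If moreover $R$ is reduced, then so is $B_n$.

\noindent
(ii) If (a) and (b) hold, then $B_n$ is CM of pure dimension $\dim R+2n$.
\end{prop}

\begin{proof}
(i) Let $M$ be a monomial in the $\al$'s, and let $i,l$ be vertices in one component of its graph. We claim that \eqref{lead-eq} implies an identity
\begin{equation}\label{move-eq}
\eta_i\eta'_lM=\sum_s\pm\,\eta_{k_s}\eta'_{k_s}M_s \qquad (\eta,\eta'\in\om).
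\end{equation}
Here the vertices $k_s$ lie in that component, the monomials $M_s$ have the same partition as $M$, and none of these data depend on $\eta,\eta'$.

Use induction on the length of an undirected path from $i$ to $l$. If the path contains a fragment $a\to b\leftarrow c$, the last relation in \eqref{lead-eq} replaces $M$ by two monomials with shorter paths. Otherwise the path has the form $i\leftarrow\ldots\leftarrow k\to\ldots\to l$, and the middle relation moves both $\eta$ and $\eta'$ to $k$. This proves the claim. The same argument in $G_S$ shows that for $j\ge 2$ the space $P_S^j$ is spanned by monomials divisible by some $t_k^2$.

For a block $S$, define a map $\Si^j\ot_\k P_S^j\to\gr B_n$ by
$$a\,\eta^{(1)}\cdots\eta^{(j)}\ot t_{i_1}\cdots t_{i_j}M\ \mapsto\ a_i\,\eta^{(1)}_{i_1}\cdots\eta^{(j)}_{i_j}M,$$
where $i\in S$ is arbitrary. The right-hand side is symmetric in the $\eta$'s by \eqref{move-eq}. It is $A$-multilinear by the first relation in \eqref{lead-eq}, and it respects \eqref{G-eq} by the other two. So the map is well defined.

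The product of these maps over the blocks of $\Pi$ kills the multiples of the copies of $\rho$. Indeed, if two blocks have weights $\ge 2$, we may take their monomials to be divisible by $t_k^2$ and $t_l^2$, and then the image is a multiple of $\rho_{kl}=0$. Thus we obtain a surjection $\theta:\bigoplus N_\Pi\to\gr B_n$.

To prove that $\theta$ is injective we expand \eqref{generic-eq} along diagonals. Fix $\Pi$, and index the factors of $W_r$ by its blocks. For $i\in S$, send $q_i$ to the unique deformation of the point $q_S$ with $x$-coordinate $x_S+z_i$. This defines a homomorphism from $W_n$ to the localization of $W_r[[z_1,\ldots,z_n]]$ at the differences $z_i-z_j$ within the blocks. If $i$ and $j$ are in one block, then $\al_{ij}$ goes to $t_i/(z_j-z_i)$ plus terms of order $\ge 0$ in $z$, because $q_i(u_i)=t_i$. Otherwise it goes to an element of order $\ge 0$. Taking the terms of order $-m$ on $F_mB_n$ gives a ring homomorphism
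$$\Phi_\Pi:\gr B_n\to W_r\ot_\k\k(z_1,\ldots,z_n)[t_1,\ldots,t_n].$$

The map $\Phi_\Pi\theta$ kills $N_{\Pi'}$ unless $\Pi'$ refines $\Pi$. On the summand of $N_\Pi$ indexed by $\bj$, it is the tensor product of the embedding $\VV_r^\bj\to W_r$ given by (a) with the embeddings $\iota$. Different values of $\bj$ are distinguished by the total degree in $(t_i,z_i)_{i\in S}$, for $S\in \Pi$. So $\Phi_\Pi\theta$ is injective on $N_\Pi$. Given a nonzero element of $\bigoplus N_\Pi$, choose $\Pi$ with the most blocks among its nonzero components. Then $\Phi_\Pi\theta$ does not kill this element.

Hence $\theta$ is bijective, and the maps $\Phi_\Pi$ together are injective. If $R$ is reduced then so are their targets, and therefore so are $\gr B_n$ and $B_n$.

\smallskip
(ii) The sum of the $N_\Pi$ with at most $r$ blocks is an ideal of $\gr B_n$. The successive quotients of this filtration are direct sums of the modules $N_\Pi$. On $N_\Pi$, the elements $\al_{ij}$ joining different blocks act by zero, and $\Si^{\ot n}[\al_{ij}]$ acts through its surjection onto the iterated Segre product of $\VV_r$ with $G_{S_1},\ldots,G_{S_r}$.

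Apply Lemma \ref{segre-lem} $r$ times, using (b) and Proposition \ref{G-prop}. At each step the formula in that lemma preserves negativity in the remaining weights. So at every homogeneous maximal ideal in its support, $N_\Pi$ is CM of dimension
$$\dim R+2r+\sum_{S\in\Pi}(2|S|-2)=\dim R+2n.$$
Therefore $\gr B_n$ is CM of this pure dimension. The Rees algebra $\bigoplus F_mB_n\,h^m$ is nonnegatively graded, and its quotient by the nonzerodivisor $h$ is $\gr B_n$. Hence it is CM of pure dimension $\dim R+2n+1$. Inverting $h$ gives the assertion for $B_n$.
\end{proof}

\begin{cor}\label{gor-cor}
Assume that the fibers of $\Spec(A)\to\Spec(R)$ are Gorenstein. Then $B_n$ is defined by the relations \eqref{rel1}--\eqref{rel4}, and it is flat over $R$ with geometrically reduced CM fibers of dimension $2n$. If $R$ is a normal domain and the generic fiber of $A$ is smooth, then $B_n$ is normal.
\end{cor}

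\begin{proof}
Take $\rho=0$. Since $\om$ is invertible, $\VV_r$ is locally a polynomial ring in $r$ variables over $A^{\ot r}$. In particular it is flat over $R[x_1,\ldots,x_r]$, which gives (a). So $\gr B_n$, and hence $B_n$, is flat over $R$. The construction of the surjection $\theta$ used only \eqref{rel1}--\eqref{rel4}. As $\theta$ is bijective, these relations define $B_n$. On a geometric fiber (b) holds as well, so the geometric fibers are reduced and CM.

For the last assertion, $B_n$ satisfies $S_2$ since $R$ does. A prime of height one in $B_n$ either lies on the generic fiber, which is normal by Lemma \ref{smooth-lem}, or is a generic point of a reduced fiber over a prime of height one. In both cases its local ring is regular.
\end{proof}

\section{Quartic covers and the union of two cusps}\label{quartic-sec}

In this section we verify (a) and (b) for a versal deformation of the transversal union of two cusps. We use the relation between quartic algebras and pairs of conics, due to Casnati-Ekedahl \cite{CE}, Bhargava \cite{Bh} and Wood \cite{Wood}, and we prove the facts that we need.

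Let $A$ be a commutative algebra over a ring $\Lambda$, with a basis $1,e_1,e_2,e_3$. Write $v=\sum v_ie_i$ and $w=\sum w_ie_i$, and define a biquadratic form $\beta_A$ by
$$1\wedge v\wedge w\wedge vw=\beta_A(v,w)\cdot 1\wedge e_1\wedge e_2\wedge e_3.$$
It depends only on the basis of $A/\Lambda$. Multiplying all $e_i$ by a unit multiplies $\beta_A$ by the same unit. For ternary quadratic forms we write $(Q_1\wedge Q_2)(v,w)=Q_1(v)Q_2(w)-Q_2(v)Q_1(w)$.

\begin{lemma}\label{quartic-lem}
(i) The form $\beta_A$ determines $A$, with the basis of $A/\Lambda$, up to a unique isomorphism.

\noindent
(ii) If $A$ is \'etale, then \'etale locally $\beta_A=Q_1\wedge Q_2$, where the conics $Q_1,Q_2$ meet transversally in the four points given by the primitive idempotents.
\end{lemma}

\begin{proof}
(i) Suppose that two multiplications have the same form, and let $\mu(e_i,e_j)=\sum\mu_{ij}^ke_k$ be their difference modulo $\Lambda\cdot 1$. Then $v\wedge w\wedge\mu(v,w)=0$. Let $\{i,j,k\}=\{1,2,3\}$. Substituting $v=e_i$ and $w=e_j$, $e_i+e_j$, $e_j+e_k$ gives $\mu_{ij}^k=\mu_{ii}^k=0$ and $\mu_{ij}^j=\mu_{ik}^k$.

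Adding scalars $\ell(e_i)$ to the $e_i$ in one of the algebras changes $\mu$ by $\ell(v)w+\ell(w)v$. So for a unique $\ell$ we get $\mu(e_i,e_j)=0$ for $i\neq j$. Then $v=e_i+e_j$, $w=e_i+e_k$ gives $\mu=0$. The constant term of $e_ie_j$ is determined by the other structure constants: compare the coefficients of $e_l$ in $(e_ie_j)e_l=e_i(e_je_l)$, for any $l\neq i$.

(ii) We may take $A=\Lambda^4$, with $e_i$ three of the primitive idempotents. Then
$$\beta_A=\det(v_i,w_i,v_iw_i)_{i=1,2,3}=\pm (v_2v_3-v_1v_2)\wedge(v_1v_3-v_1v_2).\qedhere$$
\end{proof}

Fix $d\ge 1$. Consider the variety parametrizing $2\times 4$ matrices of the form
$$N(x)=\frac{N_{-1}}{x-c}+N_0+N_1x+\ldots+N_dx^d,\qquad {\textstyle\bigwedge^2}N_{-1}=0,$$
where $c$ and the entries of the $N_i$ are the coordinates. It is the product of an affine space with the cone over $\P^1\times\P^3$, so it is normal. Let $m$ be the column $(v_3^2,v_1v_2,v_1v_3,v_2v_3)$, and set
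$$\binom{g_1}{g_2}=\binom{v_1^2}{v_2^2}+N(x)m,\qquad \beta=(x-c)\,g_1\wedge g_2.$$
The rank condition means that $\beta$ is polynomial in $x$. Let $Y_d$ be the open subset where $g_1$ and $g_2$ meet transversally for general $x$, and let $Y=\Spec(R)$ be an affine open subset of $Y_d$.

Let $\wt{Y}\sub Y\times\P^1$ parametrize the lines of row vectors that annihilate $N_{-1}$. It is open in the product of an affine space with the total space of $\OO_{\P^1}(-1)^{\oplus 4}$. We write $\OO\{e\}$ for the pull-back of $\OO_{\P^1}(e)$. Then $\om_{\wt{Y}}\simeq\OO\{2\}$, the exceptional locus has codimension $4$, and $H^{\ge 2}$ vanishes on quasi-coherent sheaves. Pushing forward to $\P^1$ shows that:
\begin{itemize}
\item $H^0(\wt{Y},\OO)=R$, and $H^1(\wt{Y},\OO\{e\})=0$ for $e\ge -1$;
\item $H^1(\wt{Y},\OO\{-2\})\simeq R/(N_{-1})$;
\item $H^0(\wt{Y},\OO\{-1\})$ is generated by the four rows $(n_{2a},-n_{1a})$, where $N_{-1}=(n_{ia})$.
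\end{itemize}

On $\wt{Y}\times\A^1$, let $\QQ\sub\OO^2$ be the sheaf of rows whose value at $x=c$ lies in $\OO\{-1\}$. It is a vector bundle with trivial determinant, and there is an exact sequence
\begin{equation}\label{Q-seq}
0\to\OO^2\xrightarrow{\,x-c\,}\QQ\to\OO\{-1\}|_{x=c}\to 0.
\end{equation}
To a row $(\xi_1,\xi_2)$ in $\QQ$ we assign the regular quadratic form $\xi_1g_1+\xi_2g_2$. Let $\CC\sub\wt{Y}\times\A^1\times\P^2$ be the zero scheme of these forms. In the chart where the line is spanned by $(1,\la)$, it is given by
\begin{equation}\label{chart-eq}
Q_1=v_1^2+\la v_2^2+M_1(x)m,\qquad Q_2=(x-c)v_2^2+M_2(x)m,
\end{equation}
and $Q_1\wedge Q_2=\beta$. Here $M_1$ and $M_2$ are rows of polynomials of degrees $\le d$ and $\le d+1$. Their coefficients, together with $\la$ and $c$, are coordinates on the chart. The second chart is symmetric to this one.

Since $Q_1$ never vanishes identically in $v$, the fibers of $\CC\to\wt{Y}$ have dimension $1$. So this map is flat and Gorenstein, with the relative dualizing sheaf $\OO(1)$.

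Let $\EE_j$ be the push-forward of $\OO_\CC(j)$ to $\wt{Y}\times\A^1$, for $j\ge 0$. We use the self-dual Koszul resolution $\OO(-4)\to\QQ(-2)\to\OO$ of $\OO_\CC$. It shows that the higher direct images vanish, so $\EE_j$ is flat over $\wt{Y}$ and commutes with base change. For $j\ge 2$, the sheaf $\EE_j$ is the degree $j$ part of $\OO[v_1,v_2,v_3]/(Q_1,Q_2)$. For $j=0,1$ there are mutually dual exact sequences
$$0\to\OO\to\EE_0\to\OO^3\to 0,\qquad 0\to\bigoplus\OO\cdot v_i\to\EE_1\to\OO\to 0.$$
They split, because $H^1(\wt{Y},\OO)=0$. Hence $A:=H^0(\CC,\OO)$ is a free $R[x]$-algebra of rank $4$, and $\EE_0$, $\EE_1$ are the pull-backs of $A$ and $\om$. We give $A/R[x]$ the basis dual to $(v_i)$. The discriminant of $A$ is nonzero on every fiber, by the definition of $Y_d$.

\begin{lemma}\label{codim-lem}
(i) The fibers of $A$ over $Y$ are Gorenstein outside a closed subset $Z$ whose preimage in $\wt{Y}$ has codimension $\ge 2$. The generic fiber is smooth.

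\noindent
(ii) After rescaling the basis by a unit of $R$, we have $\beta_A=\beta$.
\end{lemma}

\begin{proof}
(i) For a fixed value $x_0$ of $x$, formula \eqref{chart-eq} gives a smooth map from the chart to the space of pairs of conics whose coefficients of $v_1^2$ are $(1,0)$. Thus a $\mathrm{GL}_2$-invariant condition on pairs of conics has at least the same codimension on $\wt{Y}$. The pairs with infinite intersection have codimension $4$. So $\CC$ is finite over $\wt{Y}\times\A^1$ outside codimension $4$. Where it is finite, it coincides with the pull-back of $\Spec(A)$. This proves the first assertion.

Outside codimension $2$, the conics over $x_0$ meet in finitely many points, at each of which $m\neq 0$ and the two differentials have rank $\ge 1$. The existence of a point of rank $1$ is a condition of codimension $\ge 1$. For the curve to be singular at such a point, $M_1'(x_0)$ and $M_2'(x_0)$ must satisfy one more nontrivial affine-linear equation. So the curves with a singular point over $x_0$ have codimension $\ge 2$, and the general curve is smooth.

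(ii) Evaluation at a transversal intersection point $v$ is a functional on $\EE_1$. It corresponds to a multiple of an idempotent of $\EE_0$, whose class modulo scalars is $v$. By Lemma \ref{quartic-lem}(ii), $\beta_A=\phi\beta$ for a rational function $\phi$. By Lemma \ref{quartic-lem}(i), $\beta_A$ vanishes only at points where the quartic algebra is $\k[e_1,e_2,e_3]/(e_1,e_2,e_3)^2$, which is not Gorenstein. So neither $\beta_A$ nor $\beta$ vanishes along a divisor, and $\phi$ is a unit of $R[x]$, hence of $R$.
\end{proof}

Now consider
$$\wt{A}=\k[x,e,s]/(e^2-e,\ s^2+xs-x),\qquad A_0=\k+x\wt{A}.$$
The curve $\Spec(\wt{A})$ consists of two disjoint smooth components, on each of which $x$ is separable and has a single double zero. So the only singularity of $A_0$ is the transversal union of two cusps. In the basis $1,xe,xs,xes$ we have $\beta_{A_0}(e_1,e_2)=x$.

\begin{lemma}\label{two-cusps-lem}
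For large $d$ there is a point $y_0\in Y_d$ at which $A$ has the fiber $A_0$ and is versal.
\end{lemma}

\begin{proof}
Let $T$ be a local Artin algebra, and let $A'$ be a generically \'etale quartic algebra over $T[x]$ with $\beta_{A'}(e_1,e_2)=x-c$. By Lemma \ref{quartic-lem}(ii), $\beta_{A'}$ is alternating and satisfies the Pl\"ucker relations, since these can be checked after inverting the discriminant. Hence $\beta_{A'}=(x-c)g_1\wedge g_2$, where
$$g_1=\beta_{A'}(\cdot,e_2)/(x-c),\qquad g_2=\beta_{A'}(e_1,\cdot)/(x-c).$$
These forms define a matrix $N(x)$ with a simple pole at $c$. As $\beta_{A'}$ is polynomial, the $2\times 2$ minors of the residue vanish. By Lemmas \ref{quartic-lem}(i) and \ref{codim-lem}(ii), $A'$ comes from a unique $T$-point of $Y_{d'}$, for $d'$ large. For $T=\k$ and $A'=A_0$ we get $y_0$.

Suppose that we are given a $T$-point of $Y_d$ centered at $y_0$, and a flat lifting of $A_T$ to $T'$. Lift $x$ and the basis. Then $\beta(e_1,e_2)$ becomes $(x-c')\upsilon$, where $c'$ lifts $c$ and $\upsilon$ lifts $1$. Dividing the $e_i$ by $\upsilon$, we see that the lifting comes from a lift of our point to $Y_{d'}$, for some $d'\ge d$.

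Applying this to first order deformations, we can fix $d$ so that the tangent space of $Y_d$ at $y_0$ surjects onto the finite-dimensional space $T^1(A_0)$. Now let $T'\to T$ be a small extension. Omitting the terms of degree $>d$ in $N(x)$ gives a lift of the point to $Y_d$. The resulting lifting of $A_T$ differs from the prescribed one by an element of $T^1(A_0)$, and this can be corrected by a tangent vector of $Y_d$.
\end{proof}

Write the universal vector over $\Si$ as $u=u_0+\sum v_ie_i$, so that $u_0,v_1,v_2,v_3$ is the dual basis of $\om$. Denote by $v^{(i)}$ the copy of $(v_1,v_2,v_3)$ in the $i$th factor of $\Si^{\ot r}$. Showing the dependence of $\beta$ on $x$, define the divided difference
$$\rho=\frac{\beta(x_1;v^{(1)},v^{(2)})-\beta(x_2;v^{(1)},v^{(2)})}{x_1-x_2},$$
computed as a polynomial and then viewed in $\Si^2\ot\Si^2$. By \eqref{rel2}, the element $1\wedge u_i\wedge u_j\wedge u_iu_j$ is divisible by $(x-x_i)(x-x_j)$. Thus $\rho_{ij}=0$ in $B_r$, as required in Sec.\ \ref{polar-sec}.

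\begin{prop}\label{V-prop}
Let $\CC^r$ be the $r$th fiber power of $\CC$ over $\wt{Y}$. The natural maps
\begin{equation}\label{V-eq}
\VV_r^\bj\to H^0(\CC^r,\OO(\bj))
\end{equation}
are isomorphisms, and conditions (a) and (b) hold. Furthermore, $H^i_Z(\VV_r^\bj)=0$ for $i=0,1$.
\end{prop}

\begin{proof}
The push-forward of $\OO(\bj)$ to $\wt{Y}\times\A^r$ is $\EE_\bj=\EE_{j_1}\boxtimes\ldots\boxtimes\EE_{j_r}$, and there are no higher direct images. It is flat over $\wt{Y}$, and over the generic point of $Y$ it is torsion free in $x_1,\ldots,x_r$. So the right-hand side of \eqref{V-eq} embeds into $W_r$. This shows that \eqref{V-eq} is well defined, and that its bijectivity implies (a).

The factors with $j_i\le 1$ are free $R$-modules and split off from both sides. So we may assume that all $j_i\ge 2$.

\smallskip
\noindent
{\it Step 1.} Let $V\sub\om$ be the $R[x]$-span of $v_1,v_2,v_3$. Taking the coefficient of $e_l$ in the equation defining $u$, we find that $e_iv_l\equiv\delta_{il}u_0$ modulo $V$. For $i\neq l$ this gives, in $\Si^2$,
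$$u_0v_l\equiv (e_iv_i)v_l=v_i(e_iv_l)\equiv 0 \mod V^2.$$
So $\om V=V^2$. Also $u_0^2\equiv v_i(e_iu_0)\equiv 0$ modulo $\om V$. Therefore $\Si^j=V^j$ for $j\ge 2$, and $\VV_r^\bj$ is a quotient of the degree $\bj$ part of the polynomial ring $\Theta=R[x_i,v^{(i)}]$.

Since $uw$ is a multiple of $u$ for every $w$, the coefficients of $\beta(x_i;v^{(i)},\cdot)$ vanish in $\VV_r$. It remains to show that $\Theta^\bj\to H^0(\EE_\bj)$ is surjective, and that its kernel lies in the ideal generated by these coefficients and by the $\rho_{il}$.

\smallskip
\noindent
{\it Step 2.} Let $\QQ_i$ be the $i$th copy of $\QQ$ on $\wt{Y}\times\A^r$, and let $\II\sub\OO[v^{(1)},\ldots,v^{(r)}]$ be the ideal generated by the corresponding quadratic forms. Its zero locus has codimension $2r$. So the Koszul complex $\KK_\bullet$ of $\bigoplus\QQ_i$ is a resolution of the quotient, whose degree $\bj$ part is $\EE_\bj$.

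By \eqref{Q-seq}, $H^1(\QQ)=0$. Since $H^2$ vanishes, we get $H^1(\II)=0$, which proves the surjectivity. For the same reasons, the cokernel of $H^0(\KK_1)\to H^0(\II)$ is a quotient of $H^1(\KK_2)$.

For a linear functional $\phi$ on quadratic forms, the row $(x-c)(\phi(g_2),-\phi(g_1))$ is a section of $\QQ$, and its quadratic form is the contraction of $\beta$ with $\phi$. By \eqref{Q-seq} and the description of $H^0(\wt{Y},\OO\{-1\})$, these sections generate $H^0(\QQ)$. Thus the image of $H^0(\KK_1)$ is generated by the coefficients of $\beta(x_i;v^{(i)},\cdot)$.

Next, $H^1(\det\QQ)=0$, and two applications of \eqref{Q-seq} give
$$H^1(\QQ_i\ot\QQ_l)\simeq R[x_1,\ldots,x_r]/(N_{-1},\,x_i-c,\,x_l-c)\qquad (i\neq l).$$
So our cokernel is generated by its components of degree $2$ in $v^{(i)}$ and $2$ in $v^{(l)}$. Each such component is cyclic, and is supported on $\{N_{-1}=0,\ x_i=x_l=c\}$. The element $\rho_{il}$ lies in $H^0(\II)$, by the Leibniz rule for divided differences applied to $Q_1\wedge Q_2$. At a point of the support, the coefficients of $\beta(x_i)$ and $\beta(x_l)$ vanish, while $\rho_{il}$ takes the value $g_1\wedge g_2\neq 0$. By Nakayama's lemma, $\rho_{il}$ generates this component. This proves that \eqref{V-eq} is bijective.

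\smallskip
\noindent
{\it Step 3.} For all $\bj\ge 0$ the sheaf $\EE_\bj$ is a quotient of a trivial bundle. Hence
\begin{equation}\label{van-eq}
H^{>0}(\CC^r,\OO(\bj)\ot\OO\{e\})=0\qquad\text{for }\bj\ge 0,\ e\ge 0.
\end{equation}
Let $\TT$ be the relative spectrum of $\bigoplus_{\bj\ge 0}\OO(\bj)$ over $\CC^r$. It is Gorenstein of pure dimension $\dim R+2r$, and it is proper over $\Spec(\VV_r)$. Its canonical sheaf corresponds to the graded module
$$\bigoplus_{\bj\ge(1,\ldots,1)}\om_{\CC^r}(\bj),\qquad \om_{\CC^r}\simeq\OO(1,\ldots,1)\ot\OO\{2\}.$$
By \eqref{van-eq}, $R\Gamma(\TT,\OO)=\VV_r$, and $R\Gamma(\TT,\om_\TT)$ is a single module with positive weights. By Grothendieck duality it is, up to a shift, the dualizing complex of $\VV_r$. Graded local duality now gives (b).

Finally, $\EE_\bj$ is flat over the smooth variety $\wt{Y}$, in which the preimage of $Z$ has codimension $\ge 2$. So its cohomology with support there vanishes in degrees $0$ and $1$. Together with \eqref{van-eq}, this gives the last assertion.
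\end{proof}

\section{Proofs of Theorem A and Theorem B}

\begin{proof}[Proof of Theorem A]
Choose a projective curve $C$ whose only singularity is $X$. Choose a finite, generically \'etale map $x:C\to\P^1$ which is finite-valued at $X$ and satisfies $H^1(C,x^*\OO(1))=0$. The miniversal deformation of $X$ extends to a formal deformation of the pair $(C,x)$. By Grothendieck's existence theorem, it comes from a finite flat cover of $\P^1_R$, all of whose fibers over $R$ are Gorenstein.

The coordinate ring $A$ of its restriction to $\A^1_R$ is free over $R[x]$, by Horrocks' theorem \cite{Horrocks}, and it is versal at the closed point. Lemma \ref{versal-lem} and Corollary \ref{gor-cor} give the assertions about $B_n$. The remaining ones follow from the ascent and descent of the CM property and of reducedness along flat local maps with such fibers. All three properties pass to completions, since the rings are excellent.
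\end{proof}

Let $C_{g,n}$ be the projective curve obtained by adding $g+n$ smooth points to the spectrum of
\begin{equation}\label{Cgn-eq}
\k\oplus\bigoplus_{i\le g}s_i^2\k[s_i]\oplus\bigoplus_{g<i\le g+n}s_i\k[s_i]\ \sub\ \prod_{i=1}^{g+n}\k[s_i].
\end{equation}
Its only singularity is the transversal union of $g$ cusps and $n$ lines. The next lemma is the torus degeneration of \cite{Pinkham} and \cite{P-ns}.

\begin{lemma}\label{degen-lem}
Every curve $C$ in $\UU_g$ specializes isotrivially to $C_{g,n}$, for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Since $\om_C$ is torsion free, we can choose smooth points $p_1,\ldots,p_g$ with $H^1(C,\OO(p_1+\ldots+p_g))=0$. Add smooth points $p_{g+1},\ldots,p_{g+n}$ so that every component is marked. Let $H$ be the ring of functions on the complement of all these points. Filter it by the weighted order of poles, with weight $1$ at $p_1,\ldots,p_g$ and weight $2$ at the other points.

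Let $s_i$ be the inverse of a parameter at $p_i$. For each nonconstant monomial $s_i^m$ in \eqref{Cgn-eq}, there is a function with this polar part up to simple poles at $p_1,\ldots,p_g$. These functions, together with $1$, form a basis of $H$. Each $s_i^m$ has weight $\ge 2$, so it is the leading term of its function. Hence $\gr H$ is the algebra \eqref{Cgn-eq}. The flat degeneration of the Rees algebra of $H$ to that of $\gr H$ gives the required family after taking $\Proj$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take the family of Sec.\ \ref{quartic-sec} over a neighborhood $Y$ of $y_0$. By Propositions \ref{V-prop} and \ref{pbw-prop}(ii), the algebra $B_n$ is CM. By Lemma \ref{codim-lem}(i) and Corollary \ref{gor-cor}, it is normal over $Y\setminus Z$. Propositions \ref{pbw-prop}(i) and \ref{V-prop} give $H^0_Z(B_n)=H^1_Z(B_n)=0$, so the preimage of $Z$ has codimension $\ge 2$. Hence $B_n$ is normal.

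By Lemmas \ref{two-cusps-lem} and \ref{versal-lem}, the stack $\UU_2$ is therefore normal and CM at $C_{2,n}$, for every $n$. These conditions are open, so Lemma \ref{degen-lem} shows that they hold on all of $\UU_2$.

Any singularity of genus $h\le 2$ is the only singularity of some curve in $\UU_2$: glue smooth curves, one for each branch, taking one of genus $2-h$ and the others rational. So its miniversal base is, up to a smooth factor, the completion of a normal CM variety. Products of such varieties are normal and CM, which gives the assertion for all $\UU_g$ with $g\le 2$.

Now let $g\ge 3$. Take $b$ copies of $\P^1$, each marked at $1$ and $\infty$. For a subspace $W\sub\k^b$ of codimension $g$, glue the $b$ origins so that the local ring consists of the functions with equal values whose vector of derivatives lies in $W$. We obtain a flat family of $2b$-pointed curves of genus $g$ over a Grassmannian of dimension $g(b-g)$. They are pairwise non-isomorphic and have no nontrivial automorphisms. For large $b$,
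$$g(b-g)>3g-3+2b=\dim M_{g,2b}.$$
For a coordinate subspace $W$ the curve is $C_{g,b-g}$, which is smoothable by Lemma \ref{degen-lem}. So at this curve the stack of curves with $2b$ smooth marked points has components of different dimensions. This stack is smooth over $\UU_g$, and hence $\UU_g$ is neither normal nor CM.
\end{proof}

\section{Related moduli spaces}\label{related-sec}

Let $\UU_{g,n}$ be the $n$th fiber power of the universal curve over $\UU_g$. Here the marked points may coincide or be singular. A modular compactification of $M_{g,n}$, in the sense of Smyth \cite{Smyth}, is a proper open substack of the closure of the locus of smooth curves in $\UU_{g,n}$.

\begin{cor}\label{modular-cor}
For $g\le 2$ and all $n$, the stack $\UU_{g,n}$ is irreducible, normal and CM. In particular, all modular compactifications of $M_{1,n}$ and $M_{2,n}$ are normal and CM, and so are the moduli stacks of curves of genus $1$ and $2$ with nonspecial divisors from \cite{P-ns}. In any genus, the same holds for a modular compactification whose curves have only singularities of genus $\le 2$.
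\end{cor}

\begin{proof}
By Lemma \ref{degen-lem}, every component of $\UU_2$ meets the closure of the locus of smooth curves. Since $\UU_2$ is normal, it is irreducible. So all singularities of genus $\le 2$ are smoothable. By Theorem B, for any $g$ the stack $\UU_g$ is normal and CM, with smooth generic curve, near each curve having only such singularities. The map $\UU_{g,n}\to\UU_g$ is flat with reduced CM fibers, and it is smooth over the locus of smooth curves. We conclude by Serre's criterion, as in Corollary \ref{gor-cor}.
\end{proof}

\begin{cor}
Let $C\sub\P^r$ be a reduced connected curve with $H^1(C,\OO(1))=0$, all of whose singularities have genus $\le 2$. Then the Hilbert scheme of $\P^r$ is normal and CM at $C$.
\end{cor}

\begin{proof}
The line bundle $\OO_C(1)$ and its sections extend to every deformation of $C$. So the map from the Hilbert scheme to the stack of curves is smooth at $C$, and Theorem B applies.
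\end{proof}

\end{document}
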